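# Saturated Ferromagnetism in Optical Superlattices of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that repulsive fermions in a superlattice of plaquettes form a saturated ferromagnet, under conditions that do not depend on the number of plaquettes. First, we show analytically that the interplaquette exchange in the two-band scheme of von Stecher, Demler, Lukin and Rey is ferromagnetic at strong repulsion. Next, we prove that at weak interplaquette tunneling the sign of this exchange decides whether the full Hubbard model is ferromagnetic. Finally, we remove the need for both weak tunneling and strong repulsion by populating more bands. A finite number of bands gives saturated ferromagnetism for any positive interaction strength, and for any tunneling at which the polarized state is a band insulator.

## 1. Introduction

Ferromagnetism has been proved in Hubbard models only under special conditions. Nagaoka's theorem [1] needs one hole and infinite repulsion. Flat-band ferromagnetism [2] has been extended to specially constructed, nearly flat bands [3,4], but for general perturbations Tasaki's result covers only a single spin flip [5]. The metallic examples of Tanaka and Tasaki [6] take the repulsion and a band gap to infinity. The multi-orbital theorems of Kubo [7] and of Li, Lieb and Wu [8] need infinite repulsion and one-dimensional motion in each orbital.

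A single Nagaoka plaquette has been realized with quantum dots [9], but weakly coupled plaquettes interact antiferromagnetically [10]. Von Stecher, Demler, Lukin and Rey [11] proposed to reverse this sign through double exchange [12], by adding one atom per plaquette in a second band. They diagonalized two plaquettes and found ferromagnetic coupling for $U/J\gtrsim100$. They left open whether ferromagnetism survives in larger arrays and at stronger interplaquette tunneling.

Here we settle the first question for their Hamiltonian (Theorem 1). We answer the second for its extension to many bands (Theorem 2). That result holds for strongly dispersive bands with ordinary nearest-neighbor tunneling, without localized spins, and for interactions much smaller than the bandwidth. We know of no earlier theorem in this regime.

## 2. Calculating the exchange between two plaquettes

We consider a periodic $L\times L$ array of plaquettes, $L\ge4$. Let $c_\sigma(f)$ annihilate an atom in a real, not necessarily normalized, orbital $f$. Write $|B|^2=B^\dagger B$, $n(f)=\sum_\sigma|c_\sigma(f)|^2$, and $r_a$ for site $r$ in band $a$. The Hamiltonian is

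$$H=\sum_aT_a+\sum_{a\le b}U_{ab}W_{ab},\qquad W_{ab}=\sum_r|\Delta(r_a,r_b)|^2,\tag{1}$$

where $T_a$ is nearest-neighbor tunneling and

$$\Delta(f,f')=c_\uparrow(f)c_\downarrow(f')+c_\uparrow(f')c_\downarrow(f)$$

annihilates a singlet pair. A band of *type 1* holds $3L^2$ atoms and has tunneling $J$ within plaquettes and $J'$ between them. A band of *type 2* holds $L^2$ atoms and has tunnelings $J_e$ and $J_e'$. With one band of each type and $U_{11}=U/4$, $U_{22}=U_e/4$, $U_{12}=J_{ex}$, this is the model of Ref. [11] with its contact-interaction relation $V=J_{ex}$.

Fully polarized states do not feel the interaction. With $t(k)=J+J'e^{-ik}$, the four subbands are $\pm|t(k_x)|\pm|t(k_y)|$. For $J'<J/2$, gaps of at least $2J-4J'$ separate the outer subbands from the middle two, and likewise for type 2. The lowest polarized energy $E_F$ then belongs to a single spin multiplet. We call the array a *saturated ferromagnet* if this multiplet is the entire ground space.

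The matrix

$$O=\mathrm{diag}\Big(\frac{t(k_x)}{|t(k_x)|},1\Big)\otimes\mathrm{diag}\Big(\frac{t(k_y)}{|t(k_y)|},1\Big)\tag{2}$$

brings the tunneling to the form $-|t(k_x)|\sigma_x\otimes1-|t(k_y)|\,1\otimes\sigma_x$. It is real in position space. It maps the plaquette orbitals $s,p_x,p_y,d$ to Wannier functions $w_\alpha$, which decay exponentially, uniformly in $L$. We call $s,p_x,p_y$ (type 1) and $s$ (type 2) *filled*, and the others *empty*.

In this section and the next there is one band of each type. We use the following condition on an isolated plaquette.

**(S)** *For some chemical potentials $\mu_1,\mu_2$, its only ground states are the five $S=2$ states with populations $(3,1)$.*

Under (S), second-order perturbation theory gives a coupling $G\,\vec S_i\cdot\vec S_j$ plus a constant, with $G=gJ'^2/J+g_eJ_e'^2/J_e$ [11]. No higher multipoles occur, because the transferred atom has spin $1/2$.

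**Proposition.** *Let $J_e=J$. For all sufficiently large $U,U_e,J_{ex}$, condition (S) holds and $g,g_e<0$. At infinite repulsion,*

$$g=-\frac{6817}{10085504}\approx-6.8\times10^{-4},\qquad g_e<-1.9\times10^{-3}.$$

*Proof.* Set $J=1$. Dropping the nonnegative Hund term leaves two single-band plaquettes. At infinite repulsion their lowest energies with $0,\dots,4$ atoms are $0,-2,-2\sqrt2,-2,0$. The three-atom minimum has $S=3/2$ and lies below the $S=1/2$ level $-\sqrt3$. Hence $\mu_1=1$, $\mu_2=-1$ select this multiplet and one upper atom, also at large finite repulsion. The Hund term raises their $S=1$ combination, which proves (S).

Let $\Omega_0$ be the all-up plaquette, of energy $-4$. For adding an atom of spin $\sigma$ to orbital $\phi$ of a given band, define

$$R_\phi(\omega)=\langle\Omega_0|c_\sigma(\phi)(H+4+\omega)^{-1}c_\sigma^\dagger(\phi)|\Omega_0\rangle.$$

The two bonds between neighbors along $x$ couple $\{s,p_x\}$ to $\{s,p_x\}$ and $\{p_y,d\}$ to $\{p_y,d\}$, with amplitudes of modulus $J'/2$ or $J_e'/2$. Removing an atom from a polarized plaquette leaves a free eigenstate, at a cost $\omega=2$ for $s$ and $\omega=0$ for $p$. Different orbitals do not interfere, by reflection symmetry.

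Parallel and antiparallel plaquettes differ in energy by $8G$. Counting both directions of transfer gives

$$16g=\Gamma_1^\downarrow-\Gamma_1^\uparrow,\qquad16g_e=\Gamma_2^\downarrow-\Gamma_2^\uparrow,$$

$$\Gamma_1=R_s(2)+R_p(2)+R_s(0)+2R_p(0)+R_d(0),\qquad\Gamma_2=R_s(2)+R_p(2).$$

For an added up spin the atoms are free, and $\Gamma_1^\uparrow=\Gamma_2^\uparrow=1/2$. For a down spin the resolvents converge as the interactions grow, so it suffices to evaluate the limit.

In that limit a site with $n_r$ atoms has spin $n_r/2$. For each charge configuration, write a one-flip state as $\sum_r(\xi_r/n_r)S_r^-$ acting on the all-up state. Its squared norm is $\sum_r|\xi_r|^2/n_r$. Now $H=-\mathsf T$, where $\mathsf T$ sums all hops with their fermion signs. A hop out of $r$ carries the fraction $1/n_r$ of $\xi_r$ with it. The orbitals $s,p,d$ have ring momenta $k=0,\pi/2,\pi$.

*Lower band.* The added atom makes every lower site occupied, so only the upper atom moves. The initial vector is $\xi_r=e^{iqr}/8$, with $q=k+\pi$. Write its image under the resolvent as $e^{iqr}y_\ell/8$, where $\ell$ is the distance from $r$ to the upper atom. With $z=4+\omega$,

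$$(z-\cos q)y_0-2y_1=1,\qquad zy_1-\tfrac12y_0-y_2=1,\qquad zy_2-2y_1=1,$$

and $16R=y_0/2+2y_1+y_2$. Solving gives

$$16\Gamma_1^\downarrow=\frac{23}{29}+\frac9{11}+\frac{16}{11}+2\cdot\frac{20}{13}+\frac{32}{19},$$

which yields the stated $g$.

*Upper band.* Put the lower-band hole at site $0$ and let $\zeta=e^{ik}$. The table gives the initial vector $v$ and $\mathsf Tv$, without a common factor $1/8$.

| Upper atoms | $n_r$ | $v$ | $\mathsf Tv$ |
|---|---|---|---|
| 0, 1 | $(1,2,1,1)$ | $(1,-\zeta,0,0)$ | $(2+\frac{\zeta^3}2,\ \frac{1-\zeta^2}2-3\zeta,\ -\frac{\zeta^2}2,\ \frac{1+\zeta^3}2)$ |
| 0, 2 | $(1,1,2,1)$ | $(1,0,-\zeta^2,0)$ | $(3+\cos k,\ \frac12,\ -4\zeta^2-\cos k,\ \frac12)$ |
| 1, 2 | $(0,2,2,1)$ | $(0,\zeta,-\zeta^2,0)$ | $(0,\ 1+3\zeta,\ -3\zeta^2-\frac{\zeta^3}2,\ -\frac{\zeta^3}2)$ |
| 1, 3 | $(0,2,1,2)$ | $(0,\zeta,0,-\zeta^3)$ | $(0,\ 1+4\zeta+\frac{\zeta^2}2,\ 0,\ -1-4\zeta^3-\frac{\zeta^2}2)$ |

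The first and third rows count twice, by reflection, and there are four hole positions. Summed over $\zeta=1,i$, the moments $16\langle v|\mathsf T^m|v\rangle$ for $m=0,1,2$ are $15$, $99/2$ and $371/2$.

The single-band energies above give $6-\mathsf T\ge4-2\sqrt2>7/6$. Therefore

$$\frac{16}{6-\mathsf T}=2+\mathsf T+\frac{(\mathsf T-2)^2}{6-\mathsf T}\le2+\mathsf T+\frac67(\mathsf T-2)^2.$$

It follows that $256\,\Gamma_2^\downarrow\le1683/14$, and so $g_e\le-109/57344$. ∎

## 3. Extending ferromagnetism to arrays of any size

The effective Hamiltonian alone does not determine the ground state of a large array. The neglected terms are extensive, while the magnon gap closes as $L$ grows. We therefore bound these terms by the Heisenberg energy itself. The tools are a local Schrieffer–Wolff transformation [13] and relative bounds of the kind used for gapped phases [14].

Let $F_i$ project on the five states in (S) on plaquette $i$. Let $k_i$ be the plaquette Hamiltonian, including the chemical potentials and shifted to have minimum zero. Define

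$$H_0=\sum_ik_i,\qquad\mathsf Q=\sum_i(1-F_i),\qquad\mathsf B=\sum_{\langle ij\rangle}B_{ij},\qquad B_{ij}=F_iF_j(4-\vec S_i\cdot\vec S_j).$$

**Theorem 1.** *Assume (S), and let $J'=\lambda j_1$, $J_e'=\lambda j_2$ with $j_1,j_2\ge0$ fixed. There are $\lambda_0,C>0$, independent of $L$, such that for $0<\lambda<\lambda_0$ a unitary $\mathcal U$ conserving spin and band populations gives*

$$\pm\big[\mathcal U^\dagger(H-E_F)\mathcal U-H_0+G\mathsf B\big]\le C(\lambda H_0+\lambda^3\mathsf B).\tag{3}$$

*If $G<0$, the array is a saturated ferromagnet. Moreover, every eigenvalue of $H-E_F$ is within a factor $1\pm C\lambda$ of the corresponding eigenvalue of $H_0+|G|\mathsf B$. If $G>0$, the polarized states are not ground states.*

By the Proposition, the ferromagnetic case occurs at finite interactions. Increasing the interactions further preserves the ferromagnetic ground space, since the added terms are nonnegative and vanish on it.

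*Proof.* For a connected set $X$ of plaquettes, let $\bar F_X=\prod_{i\in X}F_i$. Let $F_X$ project on the states of maximal total spin in its range. Then

$$1-F_X\le\sum_{i\in X}(1-F_i)+C|X|^3\sum_{\langle ij\rangle\subset X}B_{ij}.\tag{4}$$

To see this, note that on the range of $\bar F_X$, $1-F_X$ is at most the sum of $4-\vec S_i\cdot\vec S_j$ over all pairs. Regard each spin 2 as four symmetrized spins $1/2$. The expectation of $4-\vec S_i\cdot\vec S_j$ is then $4\|(1-\pi)\psi\|^2$, where $\pi$ swaps one constituent of $i$ with one of $j$. Writing $\pi$ as a product of swaps along a path and applying Cauchy–Schwarz gives (4).

Call an operator *admissible on $X$* if it acts in $X$, conserves spin and band populations, and both it and its adjoint annihilate $F_X$. Commutators of admissible operators are admissible on the union of their supports. A Hermitian admissible operator obeys $\pm V_X\le\|V_X\|(1-F_X)$.

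*Wannier rotation.* Apply the second quantization of (2). With the chemical potentials included, $H-E_F$ becomes a combination of three kinds of terms:

- products $\Delta^\dagger\Delta$ of two singlet operators;
- spin-independent hops between two filled or two empty orbitals;
- $n-1$ for a filled orbital and $n$ for an empty one.

Each annihilates the all-up state and commutes with spin rotations, so each is admissible.

Expand $t/|t|$ and $|t|$ in binomial series. The term of order $\lambda^m$ is a translation-invariant sum of admissible operators on connected sets of at most $m+1$ plaquettes, of total norm at most $C^{m+1}$ per plaquette. The zeroth order is $H_0$. The first order is $\sum_{\langle ij\rangle}V_{ij}$, where $V_{ij}$ transfers one atom between $i$ and $j$.

*Schrieffer–Wolff step.* Conjugate by $e^{\lambda\mathcal A}$, with

$$\mathcal A=-\sum_{\langle ij\rangle}\big[(k_i+k_j)^{-1}V_{ij}F_iF_j-\text{h.c.}\big],$$

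where the inverse is taken on excited states. Its summands are admissible. An $l$-fold commutator with a term on $X$ produces at most $C^l\,l!\,2^{|X|}$ terms, on at most $|X|+l$ plaquettes. The support and norm bounds on the series therefore persist, and we obtain

$$\mathcal U^\dagger(H-E_F)\mathcal U=H_0+\lambda Y+\lambda^2Z+\mathcal R.$$

Each bond term of $Y$ annihilates $F_iF_j$, so $\pm Y\le C\mathsf Q$. By (4), for small $\lambda$, $\pm\mathcal R\le C\lambda^3(\mathsf Q+\mathsf B)$.

*Second order.* Let $\bar F=\prod_iF_i$, and let $\lambda V$ be the original interplaquette tunneling. Write the full unitary as $\exp(\lambda\mathcal A_1+\lambda^2\mathcal A_2+\dots)$. Then

$$Y=V+[H_0,\mathcal A_1],\qquad Z=[H_0,\mathcal A_2]+\tfrac12[V+Y,\mathcal A_1].$$

Since $Y\bar F=0$ and $\bar FV\bar F=0$, we get $\bar FZ\bar F=-\bar FVH_0^{-1}V\bar F$ up to a constant. This is the usual second-order Hamiltonian. The constant is fixed because $Z$ annihilates polarized states, so $\lambda^2\bar FZ\bar F=-G\mathsf B\bar F$.

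Write $Z=\sum_XZ_X$ with Hermitian admissible terms. Since $Z_XF_X=0$, Cauchy–Schwarz gives

$$\pm(Z_X-\bar F_XZ_X\bar F_X)\le C\big[\lambda(1-F_X)+\lambda^{-1}(1-\bar F_X)\big].$$

The operator $\lambda^2\sum_X\bar F_XZ_X\bar F_X+G\mathsf B$ commutes with every $F_i$ and vanishes on the range of $\bar F$. If $m$ plaquettes are excited, replace them by ground states. This changes only $O(m)$ terms, so the operator is bounded by $C\lambda^2\mathsf Q$.

Adding these estimates and using $\mathsf Q\le CH_0$ proves (3). For $G<0$ we have $|G|\propto\lambda^2$, and the conclusions follow from the min–max principle. For $G>0$, a product state with one plaquette reversed has energy below $E_F$. ∎

## 4. Reaching strong interplaquette tunneling

All axial vibrational levels have the same in-plane tunneling, so the scheme extends naturally to more bands. As in Ref. [11], we keep their populations fixed. Let $N_a^{\rm e}$ count the atoms of band $a$ in empty Wannier orbitals, and put $\delta=\min(J-2J',J_e-2J_e')$.

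**Theorem 2.** *Fix $0<J'<J/2$, $0<J_e'<J_e/2$ and any $U_0>0$. There is a finite $M_0$, independent of $L$, with the following property. With $M\ge M_0$ bands of each type and all $U_{ab}\ge U_0$,*

$$H-E_F\ge\frac\delta2\sum_aN_a^{\rm e}+\frac{U_0}2\sum_{a\le b}W_{ab},\tag{5}$$

*and the array is a saturated ferromagnet. The same holds if only one type is present.*

The idea is that Hund's coupling to many bands leaves one usable spin direction per site, as in classical double exchange [12]. Each orbital then holds at most one atom, so the polarized Fermi sea is optimal. We need this exclusion principle with an error that vanishes on the ferromagnet.

Below, $C,p,\kappa>0$ depend only on the tunnelings, and $C,p$ may change from line to line. The box of radius $R$ around plaquette $i$ means the Wannier orbitals of all plaquettes within maximum-norm distance $R$. Let $F^{ab}_{R,i}$ project on the polarized multiplet of bands $a,b$ in that box. In this multiplet the filled orbitals are singly occupied, the empty ones are vacant, and the spin is maximal.

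**Lemma 1.** *At the prescribed populations, for $a\ne b$ and $R\ge1$,*

$$\sum_i(1-F_{R,i}^{ab})\le CR^pD_{ab},\qquad D_{ab}=N_a^{\rm e}+N_b^{\rm e}+W_{aa}+W_{bb}+W_{ab}.$$

*Proof.* Let $P$ project on the filled orbitals of a band. Its diagonal is $\nu=3/4$ or $1/4$. On strong and weak bonds respectively, $4P_{rr'}$ is the momentum average of $\partial|t|/\partial J$ and of $\partial|t|/\partial J'$. The first average is at least $(J-J')/(J+J')$. The second vanishes at $J'=0$, and $\partial^2|t|/\partial J'^2=J^2\sin^2k/|t|^3$, so it is at least $J'J^2/[2(J+J')^3]$. The unit vectors $v_{ra}=Pr_a/\sqrt\nu$ thus have nearest-neighbor overlaps bounded away from zero.

Replacing $r_a$ by $Pr_a$ in a singlet operator produces terms that annihilate an atom in an empty orbital. Hence

$$\sum_r|\Delta(v_{ra'},v_{rb'})|^2\le CD_{ab}\qquad(a',b'\in\{a,b\}).$$

For a unit orbital $v$, let $e(v)$ project on vacancy and let $d(v)=|\Delta(v,v)|^2/4$ project on double occupancy. Then $n=1+d-e$. The population constraint gives

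$$\sum_re(v_{ra})=\sum_rd(v_{ra})+N_a^{\rm e}/\nu\le CD_{ab}.$$

Next, $[n(v)-1,\Delta(v',v')]=-2\langle v,v'\rangle\Delta(v,v')$ and $(n-1)^2=e+d$. Together with the overlap bound, these control the singlets on neighboring orbitals of one band by $CD_{ab}$.

To reach longer distances we use the identity

$$c_\sigma(v)\Delta(f,f')+c_\sigma(f)\Delta(f',v)+c_\sigma(f')\Delta(v,f)=0.$$

Apply it to the parts of $f,f'$ orthogonal to $v$, and use $1\le n(v)+e(v)$. For unit orbitals this gives

$$\|\Delta(f,f')\psi\|\le C\big(\|\Delta(f,v)\psi\|+\|\Delta(v,f')\psi\|+\|\Delta(v,v)\psi\|+\|e(v)\psi\|\big).\tag{6}$$

Define $s(z)^2=\sum_{r,a',b'}\|\Delta(v_{ra'},v_{r+z,b'})\psi\|^2$. We have bounded $s(0)$ by $C\langle D_{ab}\rangle^{1/2}$, and (6) gives the same bound for unit steps. It also gives

$$s(z+z')\le C\big(s(z)+s(z')+\langle D_{ab}\rangle^{1/2}\big).$$

Repeated halving of $z$ yields $s(z)\le C(1+|z|)^p\langle D_{ab}\rangle^{1/2}$.

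A filled Wannier orbital is $w_\alpha=\sqrt\nu\sum_rw_\alpha(r)v_r$, with exponentially decaying coefficients. The same polynomial bound therefore holds for $\Delta(w_\alpha,w_{\alpha'})$. Counting atoms again gives $\sum_\alpha e(w_\alpha)=\sum_\alpha d(w_\alpha)+N^{\rm e}$, summed over the filled orbitals of a band. Finally, within a box,

$$1-F^{ab}_{R,i}\le\sum_{\rm empty}n+\sum_{\rm filled}e+\sum_{\text{filled }\alpha\le\alpha'}|\Delta(w_\alpha,w_{\alpha'})|^2.$$

Indeed, the right side is at least 1 if any occupation is wrong. Otherwise it equals $S_{\max}(S_{\max}+1)-S(S+1)$. Summing over $i$ proves the lemma. ∎

The next lemma converts a mean-field inequality into an operator inequality with no additive error. The splitting by excitation number is borrowed from the theory of Bose gases [15].

**Lemma 2.** *Let $\mathfrak h$ be finite dimensional and let $\Omega\in\mathfrak h$ be a unit vector. Put $q=1-|\Omega\rangle\langle\Omega|$, and $\mathcal N=\sum_aq_a$ on $\mathfrak h^{\otimes M}$. Let $K$ be Hermitian and swap-symmetric on $\mathfrak h\otimes\mathfrak h$. Suppose that $K(\Omega\otimes\Omega)=0$ and $\mathrm{Tr}\,K(\rho\otimes\rho)\ge0$ for every density matrix $\rho$. Then, for large $M$,*

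$$\mathcal K:=\frac1M\sum_{a\ne b}K_{ab}\ge-C_KM^{-1/4}\mathcal N,$$

*where $C_K$ and the threshold for $M$ depend only on $\dim\mathfrak h$ and $\|K\|$.*

*Proof.* The two-body marginal of a permutation-invariant state lies within trace distance $4(\dim\mathfrak h)^2/M$ of a mixture of states $\rho\otimes\rho$ [16, Theorem II.7]. Hence $\mathcal K\ge-C_K$.

On the one-excitation space $(q\mathfrak h\otimes\Omega)\oplus(\Omega\otimes q\mathfrak h)$, $K$ compresses to

$$\begin{pmatrix}A&B\\B&A\end{pmatrix}=\begin{pmatrix}A&-A\\-A&A\end{pmatrix}+\begin{pmatrix}0&A+B\\A+B&0\end{pmatrix}.$$

For $\phi\perp\Omega$ and small $\epsilon$, testing with $\rho=(1-\epsilon)|\Omega\rangle\langle\Omega|+\epsilon|\phi\rangle\langle\phi|$ gives $A\ge0$. Testing with the pure state $\Omega+\epsilon\phi$ gives $A+B\ge0$.

The first matrix on the right is therefore nonnegative. Write $A+B=\sum_j\beta_j|\phi_j\rangle\langle\phi_j|$ and $\sigma_j=|\Omega\rangle\langle\phi_j|$. The second matrix, summed over $a\ne b$, is

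$$2\sum_j\beta_j\Big(\Big|\sum_a\sigma_{j,a}\Big|^2-\sum_a|\sigma_{j,a}|^2\Big)\ge-C_K\mathcal N.$$

The remaining blocks of $K_{ab}$ are at least $-C_K[\tau(q_a+q_b)+q_aq_b/\tau]$, for any $0<\tau\le1$. Thus

$$\mathcal K\ge-C_K\Big(\frac1M+\tau+\frac{\mathcal N}{\tau M}\Big)\mathcal N.\tag{7}$$

Choose functions of $\mathcal N$ with $\chi_1^2+\chi_2^2=1$ and slopes $O(M^{-1/2})$. Take $\chi_1=1$ below $\sqrt M$ and $\chi_1=0$ above $2\sqrt M$. Then

$$\mathcal K=\sum_j\chi_j\mathcal K\chi_j+\tfrac12\sum_j[\chi_j,[\chi_j,\mathcal K]].$$

For the $\chi_1$ term use (7) with $\tau=M^{-1/4}$. For the $\chi_2$ term use $\mathcal K\ge-C_K$ and $\mathcal N\ge\sqrt M$. The operator $\mathcal K$ has norm $O(M)$ and changes $\mathcal N$ by at most two. The double commutators therefore have norm $O(1)$ and are supported on $\mathcal N\ge\sqrt M-2$. Each of the three contributions obeys the stated bound. ∎

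Now consider the $M$ bands of one type, with one-particle Hamiltonian $h$. Choose $\mu$ in the gap, so that $|h-\mu|\ge\delta$. For each filled Wannier orbital put $g_\alpha=|h-\mu|^{1/2}w_\alpha$. This lies in the filled space and decays exponentially, because the subbands are analytic. With $A(g)=\|g\|^2-n(g)$, the kinetic energy satisfies

$$\sum_aT_a-E_F\ge\delta\sum_aN_a^{\rm e}+\sum_{a,\alpha}A_a(g_\alpha),\tag{8}$$

where $E_F$ here refers to these bands. Let $\mathcal D=M^{-1}\sum_{a\ne b}D_{ab}$.

**Lemma 3.** *For every $\eta>0$ there is $C_\eta$ such that, for all sufficiently large $M$, uniformly in $L$,*

$$\sum_{a,\alpha}A_a(g_\alpha)\ge-\eta\mathcal D-\frac{C_\eta}M\sum_{a\ne b}W_{ab}.$$

*Proof.* Fix $\alpha$ and a box of large radius $R$ around it. Let $\Pi$ project on the orbitals of the box, and put $g=\Pi g_\alpha$ and $\theta=e^{-\kappa R/2}$, where $\kappa$ is a common decay rate. Call a site *near* if its plaquette is within $R/2$ of the center. Uniformly in $R$, we have $\sum_r|g(r)|\le C$, and the other sites contribute at most $C\theta$ to this sum. Let $\mathfrak h$ be the Fock space of one band in the box, and $\Omega$ its all-up polarized state.

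*Mean-field bound.* Let $\rho$ be a state on $\mathfrak h$, and put $x=\mathrm{Tr}\,q\rho$. Its one-particle density matrix, extended by zero outside the box orbitals, obeys $0\le\gamma\le1$. Let $\gamma_r$ be its $2\times2$ spin block at site $r$. Then

$$\langle\downarrow|\gamma_r|\downarrow\rangle\le x,\qquad\mathrm{Tr}\,(\rho\otimes\rho)\,|\Delta(\Pi r_a,\Pi r_b)|^2=2\det\gamma_r.$$

At near sites let $z_r$ be a unit eigenvector of $\gamma_r$ for its larger eigenvalue $\Lambda_r$. Elsewhere take $z_r=\uparrow$. Define

$$m_r=\langle z_r^\perp|\gamma_r|z_r^\perp\rangle,\quad t_r=|\langle\downarrow|z_r\rangle|^2,\quad\bar m=\sum_r|g(r)|m_r,\quad\bar t=\sum_r|g(r)|t_r.$$

Split $g\otimes\sigma$ at every site along $z_r$ and $z_r^\perp$. Call the images of the two parts under $\gamma^{1/2}$ respectively $y_\sigma$ and $y_\sigma'$. Since $\gamma\le1$, we have $\sum_\sigma\|y_\sigma\|^2\le\|g\|^2$ and $\|y_\downarrow\|^2\le C\bar t$. The triangle inequality and Cauchy–Schwarz give $\|y'_\uparrow\|^2\le\bar m\bar t$ and $\|y'_\downarrow\|^2\le C\bar m$. Hence

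$$\langle n(g)\rangle=\sum_\sigma\|y_\sigma+y'_\sigma\|^2\le\|g\|^2+C\big(\sqrt{\bar m\bar t}+\bar m\big).$$

For large $R$, the density of $\Omega$ at near sites is at least $1/8$. The trace distance from $\rho$ to $\Omega$ is at most $\sqrt x$, so $\Lambda_r\ge1/8-\sqrt x$. Thus $\Lambda_r<1/16$ forces $x>1/256$. Together with $\Lambda_rt_r\le x$, this gives $\bar t\le Cx$.

At a near site, either $\Lambda_r\ge\theta$ and $m_r\le\det\gamma_r/\theta$, or $m_r\le\theta\le256\,\theta x$. At the other sites $m_r\le x$. Therefore $\bar m\le C\theta x+C\theta^{-1}\sum_{\rm near}\det\gamma_r$, and

$$\langle A(g)\rangle+C\theta^{1/2}x+C\theta^{-3/2}\sum_{\rm near}\det\gamma_r\ge0.$$

The left side is the expectation in $\rho\otimes\rho$ of a symmetric two-band operator that annihilates $\Omega\otimes\Omega$. Lemma 2 gives

$$\sum_aA_a(g)+\frac{C\theta^{-3/2}}M\sum_{a\ne b}\sum_{\rm near}|\Delta(\Pi r_a,\Pi r_b)|^2\ge-\big(C\theta^{1/2}+C_RM^{-1/4}\big)\mathcal N.\tag{9}$$

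*Restoring spin symmetry.* Let $\mathcal F=M^{-1}\sum_{a\ne b}(1-F^{ab}_{R,i})$ for this box. We claim that $\langle\mathcal N\rangle\le CR^2\langle\mathcal F\rangle$ on highest-weight vectors of the total spin of the box.

Let $s$ be the spin of $\Omega$, and let $s_*\le CR^2$ be the largest spin in $\mathfrak h$. Decompose the vector according to the set $I$ of bands lying in the multiplet of $\Omega$, and according to their total spin $S_I$. Each component is again a highest-weight vector. With $l=M-|I|$, we have the operator inequality $\mathcal N\le l+|I|s-S_I^z$, whose right side preserves the decomposition.

The highest-weight condition gives $\langle S_I^z\rangle\ge S_I-2ls_*$ in each component. For $a,b\in I$,

$$1-F^{ab}_{R,i}\ge\frac{s^2-\vec S_a\cdot\vec S_b}{s(2s+1)}.$$

Summing over pairs yields

$$\mathcal F\ge\frac l2+\frac{|I|}M\,\frac{|I|s-S_I}{2s+1}.$$

This proves the claim if $|I|\ge M/2$. Otherwise $l>M/2$, and the first term suffices.

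We may therefore replace $\mathcal N$ by $CR^2\mathcal F$ in (9), on highest-weight vectors. The resulting inequality is rotation invariant, so it holds on all vectors. By Lemma 1, its right side summed over all boxes is at least

$$-CR^p\big(\theta^{1/2}+C_RM^{-1/4}\big)\mathcal D.$$

*Removing the truncation.* Telescope $A(g_\alpha)-A(g)$ over boxes of radius $R'>R$. The term for radius $R'$ has norm at most $Ce^{-\kappa R'}$ and annihilates the polarized multiplet of that box. By Lemma 1, the total error is at most $CR^p\theta^2\mathcal D$.

Telescope $\Delta(r_a,r_b)-\Delta(\Pi r_a,\Pi r_b)$ in the same way. For near $r$, the terms have norm at most $Ce^{-\kappa(R'-R/2)}$ and annihilate $F^{ab}_{R',i}$. By Cauchy–Schwarz and Lemma 1, the second term of (9), summed over boxes, is at most

$$\frac{C_R}M\sum_{a\ne b}W_{ab}+CR^p\theta^{-3/2}\theta^2\,\mathcal D.$$

The total coefficient of $\mathcal D$ is thus at most $CR^p(e^{-\kappa R/4}+C_RM^{-1/4})$. It falls below $\eta$ if we choose first $R$ and then $M$ large. ∎

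*Proof of Theorem 2.* Insert Lemma 3 into (8) for each type, and use

$$\mathcal D\le2\sum_a(N_a^{\rm e}+W_{aa})+M^{-1}\sum_{a\ne b}W_{ab}.$$

Choose $\eta=\min(\delta,U_0)/4$, and then $M$ so large that $(\eta+C_\eta)/M\le U_0/4$. Adding the interaction in (1) gives (5).

The polarized multiplet has energy $E_F$, so it consists of ground states. Conversely, by (5) every ground state has $D_{ab}=0$ for all pairs of bands. Lemma 1 with $R\ge L$ then shows that only filled orbitals are occupied, each by one atom, and that every pair of atoms is in a triplet. The state therefore belongs to the polarized multiplet. ∎

## 5. Conclusions

We have proved that the two-band superlattice of Ref. [11] is a saturated ferromagnet at finite repulsion and small nonzero interplaquette tunneling, for any number of plaquettes. At weak tunneling the two-plaquette criterion $G<0$ is sharp. The low-energy spectrum agrees with that of the Heisenberg model, with a relative error independent of system size.

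With a sufficiently large but finite number of bands, ferromagnetism extends to every $0<J'<J/2$ and to arbitrarily weak repulsion. This is the whole range in which the polarized state of the coupled array is a band insulator.

These are zero-temperature results, and we have not evaluated the constants $\lambda_0$ and $M_0$. The metallic range $J'\ge J/2$ remains open, as does the case of exactly two bands with $J'/J$ of order one.
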